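\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\newtheorem{remark}{Remark}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Hh}{\hat{\mathbf H}}
\newcommand{\bP}{\boldsymbol\Psi}
\newcommand{\bS}{\boldsymbol\Sigma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Globally Optimal Transceiver Design for Dual-Hop Non-regenerative MIMO-OFDM Relay Systems: Algorithms and Hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the global minimization of the total mean-square error (MSE) of a dual-hop amplify-and-forward MIMO-OFDM link with channel estimation errors. The source precoders, relay matrices and equalizers are all design variables. For one carrier with $N$ streams and arbitrary transmit-side error correlation, the nonconvex problem is reduced to at most $N$ candidates and solved in polynomial time. For many subcarriers it is shown to be NP-hard. Hardness persists with fixed precoders, for every error correlation matrix that is not a multiple of the identity. A fully polynomial approximation scheme is then given for any number of subcarriers and antennas, with Kronecker errors correlated at both ends of both hops. Without the Kronecker structure, no constant-factor approximation exists unless P${}={}$NP.
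\end{abstract}

\section{Introduction}

Amplify-and-forward (AF) relays extend the range of a wireless link by linear processing alone. Combined with multiple-input multiple-output (MIMO) transmission and orthogonal frequency-division multiplexing (OFDM), they also serve wideband channels. A standard design goal is the smallest total MSE under separate source and relay power budgets.

With perfect channel state information (CSI) and a fixed source, the best relay matrix has a closed form \cite{Guan}. When the source precoder is also free, Rong, Tang and Hua \cite{Rong} showed that the optimal matrices diagonalize the channel. This leaves a nonconvex power allocation, usually treated by alternating between the hops. A related quality-of-service problem is handled by convex approximation in \cite{Sang}. For single-antenna multicarrier relays, Zhang, Mitra and Chiang \cite{ZMC} optimize the nonconcave rate by exploiting a structural property. Their work is the closest in spirit to our first result, but it concerns a different objective.

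Xing, Ma, Wu and Ng \cite{X10} included channel estimation errors in the MIMO-OFDM design. For fixed precoders and given subcarrier powers they found the optimal relay matrices and equalizers. Their subcarrier powers are exact for uncorrelated errors and rest on a spectral approximation otherwise. Their joint design is an iteration without a global guarantee. For one carrier, the jointly optimal matrix structure was later derived when the errors are correlated at only one end of each hop \cite{X13}; the powers are again set by iterative water-filling. The matrix-monotonic framework \cite{X15,X20} extends these structures and uses bounds for general correlation. Hardness results are known for multiuser designs \cite{Liu}. For the single link considered here, we know of neither a hardness result nor a polynomial-time global guarantee for the joint design.

The natural goal is an efficient, globally optimal joint design for arbitrary correlation. We determine how far it can be reached.
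\begin{enumerate}
\item For one carrier in the model of \cite{X10}, it is reached in time polynomial in the input length and $\log(1/\eps)$, where $\eps$ is the relative error (Theorem~\ref{t1}). This appears to be new even for perfect CSI.
\item For any number of subcarriers, it is reached in time polynomial in the input length and $1/\eps$, even with two-sided correlation (Theorem~\ref{t2}).
\item Unless P${}={}$NP, the dependence on $1/\eps$ in item 2 cannot be made logarithmic, and the Kronecker assumption cannot be removed (Theorem~\ref{t3}).
\end{enumerate}

Sections~\ref{s2} and \ref{s3} describe the system and the errors, and Section~\ref{s4} formulates the problem. Section~\ref{s5} solves the single-carrier case, which Section~\ref{s6} extends. Section~\ref{s7} contains the hardness results and Section~\ref{s8} concludes. The longer proofs are in the appendices.

Throughout, $\|\cdot\|$ is the Frobenius norm and eigenvalues are listed in decreasing order. We write $\phi(x)=x/(1+x)$ and, for $\alpha,\beta\in\mathbb R_+^N$,
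\[
f(\alpha,\beta)=\sum_{i=1}^N\phi(\alpha_i)\phi(\beta_i).
\]

\section{System Model}\label{s2}

The source has $N_S$ antennas and the destination has $M_D$. The relay has $M_R$ receive and $N_R$ transmit antennas, and there is no direct link. Each of $K$ subcarriers carries $N\le\min\{N_S,M_R,N_R,M_D\}$ streams. On subcarrier $k$, the relay input and the final estimate are
\[
\m r_k=\m H_{sr,k}\m P_k\m s_k+\m n_{1,k},\qquad
\hat{\m s}_k=\m G_k(\m H_{rd,k}\m F_k\m r_k+\m n_{2,k}).
\]
Here $\m P_k$ is the precoder, $\m F_k$ the relay matrix and $\m G_k$ the equalizer. The data $\m s_k$ have covariance $\m I_N$. The noises are white, with positive variances $\sigma_{sr}^2$ and $\sigma_{rd}^2$.

\section{Channel Estimation Error Modeling}\label{s3}

Each channel is $\m H=\Hh+\Delta\m H$, with $\Hh$ known. The data, the two noises and the errors of the two hops have zero mean and are mutually independent. We omit hop and subcarrier indices when possible. A signal of covariance $\m Z\m Z^H$ meets effective noise of covariance
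\[
\m C(\m Z)=\sigma^2\m I+\mathbb E\{\Delta\m H\,\m Z\m Z^H\Delta\m H^H\}.
\]
The errors are \emph{Kronecker} if
\[
\m C(\m Z)=\sigma^2\m I+\Tr(\m Z\m Z^H\bP)\,\bS,\qquad \bP,\bS\succeq\m 0,
\]
where $\bP$ and $\bS$ may depend on the hop and the subcarrier. They are \emph{one-sided} if moreover $\bS=\m I$. The one-sided model is the one derived in \cite{X10}, where the errors are called uncorrelated if $\bP\propto\m I$.

For $\m Z$ with $N$ columns, the \emph{SNR vector} of $\m Z$ is the list of eigenvalues of $\m Z^H\Hh^H\m C(\m Z)^{-1}\Hh\m Z$.

\section{Transceiver Design Problem Formulation}\label{s4}

The relay input has covariance $\m R=\Hh_{sr}\m P\m P^H\Hh_{sr}^H+\m C_{sr}(\m P)$. With $\m Z_0=\m F\m R^{1/2}$, the MSE of a subcarrier is
\begin{equation}\label{mse}
\mathrm{MSE}=\Tr\big[\m G\big(\Hh_{rd}\m Z_0\m Z_0^H\Hh_{rd}^H+\m C_{rd}(\m Z_0)\big)\m G^H\big]-2\,\mathrm{Re}\,\Tr(\m G\Hh_{rd}\m F\Hh_{sr}\m P)+N .
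\end{equation}
The joint design problem is
\begin{equation}\label{main}
\min_{\m P_k,\m F_k,\m G_k}\ \sum_k\mathrm{MSE}_k\quad\text{s.t.}\quad\sum_k\|\m P_k\|^2\le P_s,\qquad\sum_k\Tr(\m F_k\m R_k\m F_k^H)\le P_r .
\end{equation}

The data are rational, of total bit length $L$. For $0<\eps<1$, an \emph{$\eps$-solution} is a feasible design whose total MSE is at most $1+\eps$ times the minimum. The problem is \emph{solved in polynomial time} if an $\eps$-solution is found in time polynomial in $L$ and $\log(1/\eps)$.

We call $x>0$ \emph{moderate} if $|\log x|$ is bounded by a polynomial in $L$ and $\log(1/\eps)$. The minimum MSE is moderate. With the optimal equalizer, the MSE has a moderate Lipschitz bound in the data and in the feasible variables. Inverses, square roots and Hermitian eigendecompositions can be computed with backward error $2^{-\ell}$ in time polynomial in $L$ and $\ell$. These errors, and a final rescaling to restore feasibility, are therefore absorbed into $\eps$.

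The next two properties are known in essence \cite{Rong,X10,X13}. Appendix~\ref{aA} proves them for completeness.

\begin{property}\label{p1}
For any error model, fix $\m P$ and let $\alpha$ be its SNR vector. The least MSE with relay power at most $q$ is $N-\max f(\alpha,\beta)$. The maximum is over the second-hop SNR vectors $\beta$ of matrices $\m Z$ with $\|\m Z\|^2\le q$. From any such $\m Z$ one obtains explicit $\m F,\m G$ with MSE $N-f(\alpha,\beta)$.
\end{property}

\begin{property}\label{p2}
For one-sided errors and $p>0$, let $a_i$ be the eigenvalues of $\Hh(\bP+\sigma^2\m I/p)^{-1}\Hh^H$. The SNR vector of every $\m Z$ with $\|\m Z\|^2\le p$ has the form $(a_ix_i)_{i\le N}$, with $x_i\ge0$ and $\sum x_i\le1$. Conversely, every such vector is attained, up to order, by an explicit $\m Z$ with $\|\m Z\|^2\le p$.
\end{property}

Let $E_k(p,q)$ be the least MSE of subcarrier $k$ with source and relay powers at most $p$ and $q$. For one-sided errors, let $a_i$ and $b_i$ be the gains of the two hops given by Property~\ref{p2}. Sorting $\alpha$ and $\beta$ cannot decrease $f$, so $N-E_k(p,q)$ is the value of
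\begin{equation}\label{scalar}
\max\ \sum_{i=1}^N\phi(a_ix_i)\phi(b_iy_i)\quad\text{s.t.}\quad x_i,y_i\ge0,\quad\sum x_i\le1,\quad\sum y_i\le1 .
\end{equation}
The Hessian of $\phi(\alpha_i)\phi(\beta_i)$ has nonpositive diagonal and determinant
\begin{equation}\label{hess}
\frac{4\alpha_i\beta_i-1}{(1+\alpha_i)^4(1+\beta_i)^4}.
\end{equation}
A term is thus concave on the convex region $\alpha_i\beta_i\ge1/4$ and nowhere else.

\section{Proposed Global Solution for a Single Carrier}\label{s5}

We now solve \eqref{scalar}. Assume $a_1>\dots>a_N>0$ and $b_1>\dots>b_N>0$; Appendix~\ref{aD} removes this assumption. Put
\[
\alpha_i=a_ix_i,\qquad\beta_i=b_iy_i,\qquad u_i=\phi(\alpha_i),\qquad v_i=\phi(\beta_i).
\]

Sorting $\alpha$ and $\beta$ in decreasing order neither lowers $f$ nor raises $\sum\alpha_i/a_i$ or $\sum\beta_i/b_i$. Hence there is a sorted maximizer. Both its constraints are tight, and no stream receives power on one hop only, since in either case stream 1 could be improved. The active streams are therefore $1,\dots,m$ for some $m$, and the Lagrange conditions are
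\begin{equation}\label{kkt}
a_iv_i(1-u_i)^2=\lambda,\qquad b_iu_i(1-v_i)^2=\mu,\qquad i\le m .
\end{equation}
We parametrize their solutions by the weakest active stream, $(u,v)=(u_m,v_m)$. Define
\[
\omega_i=\frac{(a_ia_m)^{-1/2}}{1+\sum_{j\le m}1/a_j},\qquad\bar u=1-\sum_{i\le m}\omega_i .
\]

\begin{property}\label{p3}
Let $m\ge2$. For each $(u,v)\in(0,1)^2$, system \eqref{kkt} has exactly one solution with $u\le u_i<1$ and $v\le v_i<1$. Let $X(u,v)=\sum_{i\le m}\alpha_i/a_i$ and $Y(u,v)=\sum_{i\le m}\beta_i/b_i$ be its two powers. Then $X$ is strictly decreasing in $v$, and $X(u,v)=1$ has a solution $v(u)$ exactly when $u<\bar u$.
\end{property}

This is proved in Appendix~\ref{aB}. It leaves the single equation $g_m(u)=1$, where
\[
g_m(u)=Y(u,v(u)),\qquad0<u<\bar u .
\]
The central fact, proved in Appendix~\ref{aC}, is that $g_m$ has only one valley.

\begin{property}\label{p4}
The function $g_m$ tends to infinity at both ends of its interval. It has exactly one critical point, its minimum. A sorted maximizer of \eqref{scalar} with $m$ active streams corresponds to the largest root of $g_m(u)=1$.
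\end{property}

\noindent\textbf{Summary:} Take $x_1=y_1=1$ as the first candidate. For each $m=2,\dots,N$ with $\bar u>0$, find the minimum of $g_m$ by bisection on the sign of its derivative. If the minimum is at most $1$, a second bisection to its right gives the largest root of $g_m=1$, which is the next candidate. Keep the best candidate and form the matrices as in Appendix~\ref{aA}.

\begin{theorem}\label{t1}
Let $K=1$ and let the errors be one-sided, with arbitrary $\bP_{sr}$ and $\bP_{rd}$. If the gains of each hop are positive and distinct, the best of these at most $N$ candidates is globally optimal for \eqref{main}. For arbitrary gains, \eqref{main} is solved in polynomial time.
\end{theorem}

The first assertion follows from Properties~\ref{p1}--\ref{p4}. The second is proved in Appendix~\ref{aD}.

\begin{remark}
With perfect CSI, the subcarrier-cooperative system of \cite{Rong}, which may mix subcarriers, is a single-carrier system with $KN$ streams. Theorem~\ref{t1} therefore gives its global sum-MSE optimum as well.
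\end{remark}

\section{Extension to Multiple Subcarriers and Two-Sided Correlation}\label{s6}

The extension rests on a scaling inequality. We have
\[
1-\phi(\alpha_i)\phi(\beta_i)=\frac1{1+\alpha_i}+\frac{\phi(\alpha_i)}{1+\beta_i}.
\]
For $\kappa\ge1$, dividing $\alpha_i$ and $\beta_i$ by $\kappa$ multiplies each term on the right by at most $\kappa$. Hence
\begin{equation}\label{scale}
N-f(\alpha/\kappa,\beta/\kappa)\le\kappa\,\big(N-f(\alpha,\beta)\big).
\end{equation}
Since $\m C(\m Z/\sqrt\kappa)\preceq\m C(\m Z)$, Property~\ref{p1} gives
\begin{equation}\label{scale2}
E_k(p/\kappa,q/\kappa)\le\kappa E_k(p,q).
\end{equation}

For one-sided errors, Theorem~\ref{t1} evaluates $E_k$. For two-sided errors we use the following property, proved in Appendix~\ref{aE}.

\begin{property}\label{p5}
For Kronecker errors and $K=1$, an $\eps$-solution is computable in time polynomial in $L$ and $1/\eps$.
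\end{property}

The subcarriers are combined by rounding and dynamic programming, as for the knapsack problem \cite{IK}. Let $J=\lceil K/\eps\rceil$ and $M=J+K$. For each $k$ and $0\le i,j\le M$, compute a design with powers at most $iP_s/M$ and $jP_r/M$ and with MSE
\[
e_k(i,j)\le(1+\eps)E_k(iP_s/M,jP_r/M).
\]
Starting from $V_0=0$, evaluate
\[
V_k(i,j)=\min_{0\le i'\le i,\ 0\le j'\le j}\big[V_{k-1}(i-i',j-j')+e_k(i',j')\big],\qquad k=1,\dots,K.
\]
This takes $O(KM^4)$ steps and yields a feasible design of MSE $V_K(M,M)$.

Let $p_k,q_k$ be the optimal subcarrier powers. The integers $i_k=\lceil Jp_k/P_s\rceil$ sum to at most $M$, and $i_kP_s/M\ge p_k/(1+\eps)$. The same holds for the relay. By \eqref{scale2}, $V_K(M,M)$ is at most $(1+\eps)^2$ times the optimum.

With fixed precoders, $\alpha$ is constant and $f$ is concave in $\beta$. The same argument then applies to the second hop alone. Rescaling $\eps$ gives the following result.

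\begin{theorem}\label{t2}
For Kronecker errors with arbitrary $\bP$ and $\bS$ on every hop and subcarrier, an $\eps$-solution of \eqref{main} is computable in time polynomial in $L$ and $1/\eps$. The numbers of subcarriers, streams and antennas are unrestricted. The same holds with fixed precoders.
\end{theorem}

\begin{remark}
The spectral approximation of \cite{X10} has no such guarantee. Take $K=2$, $N_S=M_R=M_D=1$, unit noise, and an error-free first hop of SNR $P\ge1$ on each subcarrier. Let
\[
\Hh_{rd,k}=[0\ \ 1],\qquad\bP_{rd,1}=\diag(P^2,0),\qquad\bP_{rd,2}=\m 0,\qquad P_r=P.
\]
Replacing $\bP_{rd,1}$ by $P^2\m I$ leads to maximizing $q_1/(1+(1+P^2)q_1)+q_2/(1+q_2)$. The solution has $q_1=P/(2+P^2)<1$, so its true MSE exceeds $1/2$. Equal powers give a total MSE of at most $6/P$. The ratio is unbounded.
\end{remark}

\section{Hardness Results and Discussions}\label{s7}

The following limits are proved in Appendix~\ref{aF}.

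\begin{theorem}\label{t3}
Suppose that P${}\ne{}$NP.
\begin{enumerate}
\item[(i)] Fix any rational $\bP\succeq\m 0$ that is not a multiple of $\m I$. With fixed precoders, one-sided errors and $\bP_{rd,k}=\bP$ for all $k$, problem \eqref{main} cannot be solved in polynomial time. This holds even for $N_S=M_R=1$, $M_D=2$ and an error-free first hop.
\item[(ii)] The joint problem \eqref{main} cannot be solved in polynomial time, even with single antennas and perfect CSI.
\item[(iii)] Allow $\Delta\m H_{rd}$ to have independent entries of unequal variances, and let $N_R=M_D=n$. For no fixed $\eta>0$ does a polynomial-time algorithm approximate the minimum MSE within a factor $n^{1-\eta}$, even for $K=N=1$.
\end{enumerate}
\end{theorem}

For $\bP\propto\m I$, the fixed-precoder problem has the water-filling solution of \cite{X10}. Part (i) shows that this condition is exactly the boundary of tractability: no efficiently computable formula covers any other $\bP$. Part (ii) shows that Theorem~\ref{t1} does not extend to arbitrary $K$. Part (iii) shows that Theorem~\ref{t2} does not extend to arbitrary error covariances.

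\section{Conclusions}\label{s8}

The joint MMSE design for dual-hop AF relaying is solvable in polynomial time on one carrier with one-sided errors. On many subcarriers it is NP-hard, but it admits a fully polynomial approximation scheme for all Kronecker errors. Two finer questions are not settled here: whether time polynomial in $\log(1/\eps)$ is possible for a fixed $K\ge2$, and whether it is possible for $K=1$ with two-sided errors. All guarantees are worst-case bounds. The exponents have not been optimized, and no simulations are reported.

\appendices

\section{Proof of Properties \ref{p1} and \ref{p2}}\label{aA}

We use the trace inequality for $n\times n$ positive semidefinite matrices \cite{MO}:
\[
\sum_i\lambda_i(\m A)\lambda_{n+1-i}(\m B)\le\Tr(\m A\m B)\le\sum_i\lambda_i(\m A)\lambda_i(\m B).
\]

\emph{Property \ref{p1}.} The matrix $\m T=\m R^{-1/2}\Hh_{sr}\m P$ has squared singular values $\phi(\alpha_i)$. Let $\m U$ hold the corresponding $N$ left singular vectors. Replacing $\m Z_0$ by $\m Z_0\m U\m U^H$ preserves $\m F\Hh_{sr}\m P=\m Z_0\m T$ and does not increase $\m Z_0\m Z_0^H$. So it increases neither \eqref{mse} nor the power, and we may take
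\[
\m F=\m Z\m U^H\m R^{-1/2},
\]
which has power $\|\m Z\|^2$. The best equalizer is
\[
\m G=\m T^H\m U\m Z^H\Hh_{rd}^H\big(\Hh_{rd}\m Z\m Z^H\Hh_{rd}^H+\m C_{rd}(\m Z)\big)^{-1}.
\]
With $\m B=\m C_{rd}(\m Z)^{-1/2}\Hh_{rd}\m Z$, it gives
\[
\mathrm{MSE}=N-\Tr\big[\diag(\phi(\alpha_i))\,\m B^H(\m I+\m B\m B^H)^{-1}\m B\big]\ge N-f(\alpha,\beta).
\]
Equality holds once $\m Z$ is multiplied on the right by a unitary matrix that makes $\m B^H\m B$ diagonal and decreasing. This changes neither $\m C_{rd}(\m Z)$ nor the power.

\emph{Property \ref{p2}.} Put $\m M=\bP+\sigma^2\m I/p$, $\boldsymbol\Theta=\Hh\m M^{-1/2}$ and $\m W=\m Z/\sqrt{\sigma^2+\Tr(\m Z\m Z^H\bP)}$. If $\|\m Z\|^2\le p$, then $\|\m M^{1/2}\m W\|\le1$. The SNRs $\alpha_i$ are the squared singular values of $\Hh\m W=\boldsymbol\Theta\m M^{1/2}\m W$. The trace inequality on the range of $\boldsymbol\Theta$, with $\dagger$ denoting the pseudoinverse, gives
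\[
1\ge\|\boldsymbol\Theta^\dagger\Hh\m W\|^2=\Tr\big[(\boldsymbol\Theta\boldsymbol\Theta^H)^\dagger\Hh\m W\m W^H\Hh^H\big]\ge\sum_{\alpha_i>0}\alpha_i/a_i .
\]
Conversely, let $\m V$ hold the first $N$ right singular vectors of $\boldsymbol\Theta$, and set
\[
\m W=\m M^{-1/2}\m V\diag(\sqrt{x_i}),\qquad\m Z=\frac{\sigma\m W}{\sqrt{1-\Tr(\m W\m W^H\bP)}}.
\]
Since $\Tr(\m W\m W^H\bP)+\sigma^2\|\m W\|^2/p=\sum x_i\le1$, this $\m Z$ is well defined and $\|\m Z\|^2\le p$. Its SNRs are $a_ix_i$.

\section{Proof of Property \ref{p3}}\label{aB}

For $i<m$ let $\gamma_i=\sqrt{a_m/a_i}$, $\kappa_i=\sqrt{b_m/b_i}$ and $D_i=4\alpha_i\beta_i-1$. Let $\varrho=1-\max_{i<m}\max\{\gamma_i,\kappa_i\}>0$. System \eqref{kkt} reads
\begin{equation}\label{fix}
1-u_i=\gamma_i(1-u)\sqrt{v/v_i},\qquad1-v_i=\kappa_i(1-v)\sqrt{u/u_i}.
\end{equation}
Substituting the first equation into the second gives $v_i=\chi(v_i)$. The map $\chi$ is increasing and concave on $[v,1]$, being a composition of two such maps. Also $\chi(v)-v\ge\varrho(1-v)$ and $\chi(1)<1$. So there is exactly one fixed point $v_i$, and concavity gives
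\begin{equation}\label{slope}
|\chi(t)-t|\ge\varrho\,|t-v_i|\qquad(v\le t\le1).
\end{equation}
In particular $\chi'(v_i)=1/(4\alpha_i\beta_i)\le1-\varrho$, so the solution is smooth in $(u,v)$. Together with \eqref{fix}, this gives for $i<m$
\begin{equation}\label{gaps}
u_i-u\ge\varrho(1-u),\qquad v_i-v\ge\varrho(1-v),\qquad u_i,\ v_i,\ \alpha_i-\alpha_m,\ \beta_i-\beta_m,\ D_i\ \ge\varrho .
\end{equation}

Along any smooth curve of solutions, let a dot denote the derivative and put
\[
\xi_i=\dot u_i/u_i,\quad\zeta_i=\dot v_i/v_i,\quad\pi_1=\dot\lambda/\lambda,\quad\pi_2=\dot\mu/\mu,\quad c_i=u_iv_i .
\]
Then $\dot\alpha_i=\alpha_i(1+\alpha_i)\xi_i$ and $\dot\beta_i=\beta_i(1+\beta_i)\zeta_i$. From \eqref{kkt},
\begin{gather}
\zeta_i-2\alpha_i\xi_i=\pi_1,\qquad\xi_i-2\beta_i\zeta_i=\pi_2\qquad(i\le m),\label{lin}\\
\xi_i=-\frac{2\beta_i\pi_1+\pi_2}{D_i},\qquad\zeta_i=-\frac{\pi_1+2\alpha_i\pi_2}{D_i}\qquad(i<m),\label{sol}\\
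\lambda\dot X=\sum_{i\le m}c_i\xi_i,\qquad\mu\dot Y=\sum_{i\le m}c_i\zeta_i,\qquad\dot f=\lambda\dot X+\mu\dot Y.\label{pow}
\end{gather}
Taking $(\xi_m,\zeta_m)=(0,1)$ gives $(\pi_1,\pi_2)=(1,-2\beta_m)$, and so
\begin{equation}\label{J12}
\lambda v\,\frac{\partial X}{\partial v}=-2\sum_{i<m}\frac{c_i(\beta_i-\beta_m)}{D_i}<0 .
\end{equation}

By \eqref{fix}, $X=1$ is equivalent to $1-u=\sum_{i\le m}\omega_i\sqrt{v_i/v}$. As $v$ runs from $0$ to $1$, the right side decreases strictly from $\infty$ to $1-\bar u$. This proves the property.

On the curve $v=v(u)$ we have $\bar u-u=\sum_{i<m}\omega_i(\sqrt{v_i/v}-1)$. With \eqref{fix} and \eqref{gaps}, this yields the bounds
\begin{equation}\label{ends}
v\ge\omega_1^2\varrho,\qquad\tfrac12\omega_1\varrho(1-v)\le\bar u-u\le\frac{1-v}{v},\qquad1+\beta_1\ge\sqrt{\varrho/u}.
\end{equation}

\section{Proof of Property \ref{p4}}\label{aC}

By \eqref{ends}, $\beta_1\to\infty$ as $u\to0$, and $\beta_m\to\infty$ as $u\to\bar u$. So $g_m\to\infty$ at both ends. Parametrize the curve $X=1$ by $\log u$. Then
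\[
\xi_m=1,\qquad\sum_{i\le m}c_i\xi_i=0,\qquad\Gamma:=\mu\dot g_m=\sum_{i\le m}c_i\zeta_i .
\]

\emph{Step 1: an identity.} Differentiating \eqref{lin} gives
\[
\dot\zeta_i-2\alpha_i\dot\xi_i=\dot\pi_1+2\alpha_i(1+\alpha_i)\xi_i^2,\qquad
\dot\xi_i-2\beta_i\dot\zeta_i=\dot\pi_2+2\beta_i(1+\beta_i)\zeta_i^2 .
\]
Multiply these by $\xi_i$ and $\zeta_i$ respectively, and add. By \eqref{lin}, the left side becomes $\pi_1\dot\xi_i+\pi_2\dot\zeta_i$. On the right, substitute $2\alpha_i\xi_i=\zeta_i-\pi_1$ and $2\beta_i\zeta_i=\xi_i-\pi_2$. The result is
\[
\pi_1\dot\xi_i+\pi_2\dot\zeta_i+(\xi_i+\zeta_i)(\pi_1\xi_i+\pi_2\zeta_i)
=(\dot\pi_1+\tfrac12\pi_1^2)\xi_i+(\dot\pi_2+\tfrac12\pi_2^2)\zeta_i+\tfrac32\xi_i\zeta_i(\xi_i+\zeta_i).
\]
Multiply by $c_i$ and sum. Since $\dot c_i=c_i(\xi_i+\zeta_i)$ and $\sum c_i\xi_i\equiv0$, we obtain
\begin{equation}\label{key}
\pi_2\dot\Gamma=(\dot\pi_2+\tfrac12\pi_2^2)\Gamma+\tfrac32\Omega,\qquad\Omega=\sum_{i\le m}c_i\xi_i\zeta_i(\xi_i+\zeta_i).
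\end{equation}

\emph{Step 2: signs near a critical point.} Let $S=\sum_{i<m}c_i/(c_mD_i)$. Let $\bar\alpha,\bar\beta$ be the averages of $\alpha_i,\beta_i$ over $i<m$, with weights proportional to $c_i/D_i$. By the Cauchy--Schwarz inequality, $\bar D=4\bar\alpha\bar\beta-1>0$. From \eqref{sol},
\[
1=S(2\bar\beta\pi_1+\pi_2),\qquad\zeta_m=S(\pi_1+2\bar\alpha\pi_2)+\Gamma/c_m .
\]
From \eqref{lin}, $\zeta_m=\pi_1+2\alpha_m$ and $\pi_2=1-2\beta_m\zeta_m$. Elimination gives
\begin{align}
(1+S\bar D)\pi_1&=2(\bar\alpha-\alpha_m)+\Gamma/c_m,\label{pi1}\\
(1+S\bar D)\pi_2&=2(\bar\beta-\beta_m)\zeta_m-2\bar\beta\,\Gamma/c_m.\label{pi2}
\end{align}
Put $\theta=c_m/\min_{i<m}c_i<1$ and suppose that
\begin{equation}\label{small}
|\Gamma|/c_m\le\min\{\varrho,\ \varrho\alpha_m/\bar\beta,\ (1-\theta)\alpha_m\}.
\end{equation}
Then \eqref{gaps} and \eqref{pi1} give $\pi_1>0$, so $\zeta_m>2\alpha_m$. Next \eqref{pi2} gives $\pi_2>0$, and clearly $\pi_2<1$. By \eqref{sol}, $\xi_i<0$ and $\zeta_i<0$ for all $i<m$. Therefore
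\[
\sum_{i<m}c_i|\xi_i|=c_m,\qquad\sum_{i<m}c_i|\zeta_i|=c_m\zeta_m-\Gamma .
\]
It follows that $|\xi_i|\le\theta$ and $|\zeta_i|\le\theta\zeta_m+(1-\theta)\alpha_m\le\zeta_m$. Consequently
\begin{equation}\label{Om}
\Omega\ge c_m\zeta_m(1+\zeta_m)-c_m\zeta_m(\theta+\zeta_m)\ge2(1-\theta)c_m\alpha_m>0 .
\end{equation}
By \eqref{key}, $\dot\Gamma>0$ at every zero of $\Gamma$, so $\Gamma$ has at most one zero. Since $g_m\to\infty$ at both ends, it has exactly one.

\emph{Step 3: the choice of root.} A sorted maximizer satisfies $g_m=1$. Put
\[
\m d_i=\begin{bmatrix}\xi_i\\\zeta_i\end{bmatrix},\qquad
\m Q_i=\begin{bmatrix}-2\alpha_i&1\\1&-2\beta_i\end{bmatrix},\qquad
\m A=-\sum_{i<m}\frac{c_i}{c_m}\m Q_i^{-1}\succ\m 0 .
\]
A straight line in $(\alpha,\beta)$ with initial logarithmic velocities $\m d_i$ preserves both powers if $\sum c_i\m d_i=\m 0$. The second derivative of $f$ along it is $\sum c_i\m d_i^T\m Q_i\m d_i$.

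For $\m w\in\mathbb R^2$, choose $\m d_i=\m Q_i^{-1}\m w$ for $i<m$, and $\m d_m=\m A\m w$. Maximality gives $\m w^T(\m A\m Q_m\m A-\m A)\m w\le0$ for all $\m w$. Thus $\m A^{-1}-\m Q_m\succeq\m 0$, and $\m J=c_m(\m I-\m A\m Q_m)$ has $\det\m J\ge0$.

By \eqref{lin} and \eqref{pow}, $\m J$ maps $\m d_m$ to $(\lambda\dot X,\mu\dot Y)^T$. In particular it maps $(1,\zeta_m)^T$ to $(0,\Gamma)^T$, so $\det\m J=-J_{12}\Gamma$. Since $J_{12}<0$ by \eqref{J12}, we have $\Gamma\ge0$. The root is therefore the largest one.

\section{Proof of the Running Time in Theorem \ref{t1}}\label{aD}

Changing each gain by at most $\delta$ changes the objective of \eqref{scalar} by at most $2\delta$. We may therefore replace the gains by strictly decreasing squares of positive rationals of polynomial length. Then $\varrho$ and $\omega_i$ are moderate, and $\bar u$ is rational.

Run the procedure below for every $m\ge2$. Rescale each output to be feasible and keep the best, including the candidate $m=1$. Only the optimal $m$ needs analysis.

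If $g_m(u)\le1$, then $\beta_1,\beta_m\le b_1$. By \eqref{ends}, $u$ then lies in
\[
I=[\rho,\bar u-\rho],\qquad\rho=\frac{\omega_1\varrho}{2(1+b_1)^2}.
\]
So $I$ contains both the desired root $u^*$ and the minimizer $u_0$ of $g_m$. For $u\in I$, \eqref{ends} places $(u,v(u))$ in a rectangle at moderate distance from the boundary of the unit square.

On this rectangle, \eqref{fix} and \eqref{gaps} show that $u_i$, $v_i$, $1-u_i$, $1-v_i$, $1-\theta$, $\lambda$, $\mu$, the $D_i$ with $i<m$, and $|J_{12}|$ are moderate. These are the only denominators in \eqref{lin}--\eqref{J12}. Hence $g_m$, $\Gamma$, $\pi_2$ and their first derivatives have moderate upper bounds in absolute value on $I$.

By \eqref{slope} and \eqref{J12}, nested bisection computes $v(u)$ and the $v_i$ to $\ell$ bits in time polynomial in $L$, $\log(1/\eps)$ and $\ell$. The same then holds for $g_m$ and $\Gamma$. Moreover, \eqref{key}, \eqref{small}, \eqref{Om} and $0<\pi_2<1$ supply a computable moderate $\delta_0$ such that, on $I$,
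\[
|\Gamma|\le\delta_0\quad\Longrightarrow\quad\dot\Gamma\ge\delta_0 .
\]

Now bisect on the sign of $\Gamma$, evaluated to accuracy $\delta_02^{-\ell}$. If a sign cannot be decided, the last implication shows that the current point is within $O(2^{-\ell})$ of $u_0$. In either case we obtain a point of $I$ to the right of $u_0$ and within $O(2^{-\ell})$ of it.

From that point on, $g_m$ is increasing. A second bisection finds $\hat u\ge u_0$ with $|g_m(\hat u)-1|$ at most a moderate multiple of $2^{-\ell}$. If $u^*$ lies to the left of the starting point, the starting point itself qualifies.

On this branch $\dot f=\mu\dot g_m$ with $\mu\le b_1$, so $|f(\hat u)-f(u^*)|\le b_1|g_m(\hat u)-1|$. Rescaling $y$ to be feasible costs at most as much again. A polynomial $\ell$ therefore gives an $\eps$-solution.

\section{Proof of Property \ref{p5}}\label{aE}

By Property~\ref{p1}, it suffices to find two matrices whose SNR vectors nearly minimize $N-f$. Steps 1 and 2 are applied to each hop, whose budget we call $p$.

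\emph{Step 1: fixing the noise.} Let $\m Z$ be optimal. Enumerate
\[
\tau=\frac{\eps\sigma^2(1+\eps)^j}{1+\Tr\bS},\qquad j=0,1,\dots,
\]
until $\tau\ge p\Tr\bP$. There are polynomially many values. The least one with $\tau\ge\Tr(\m Z\m Z^H\bP)$ satisfies $\sigma^2\m I+\tau\bS\preceq(1+\eps)\m C(\m Z)$.

Put $\boldsymbol\Pi=\Hh^H(\sigma^2\m I+\tau\bS)^{-1}\Hh+\delta\m I$, with $\delta$ small and moderate. The \emph{nominal} problem uses the eigenvalues of $\m Z^H\boldsymbol\Pi\m Z$ as SNRs, under the constraints $\|\m Z\|^2\le p$ and $\Tr(\m Z\m Z^H\bP)\le\tau$.

Every nominally feasible matrix has true SNRs at least its nominal SNRs minus $\delta p$. For the right $\tau$, the optimal matrix has nominal SNRs at least its true SNRs divided by $1+\eps$. By \eqref{scale}, it suffices to approximate the nominal problem.

\emph{Step 2: the nominal SNR vectors form a convex set.} For the $n\times n$ matrix $\m Q=\boldsymbol\Pi^{1/2}\m Z\m Z^H\boldsymbol\Pi^{1/2}$, the constraints are
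\begin{equation}\label{two}
\Tr(\m Q\m M_1)\le1,\quad\Tr(\m Q\m M_2)\le1,\qquad\m M_1=\boldsymbol\Pi^{-1}/p,\quad\m M_2=\boldsymbol\Pi^{-1/2}\bP\boldsymbol\Pi^{-1/2}/\tau .
\end{equation}
We claim that a decreasing $\alpha\ge0$ is attainable if and only if some Hermitian $\m Q$ satisfies \eqref{two} and has its spectrum majorized by $(\alpha,0,\dots,0)$. This condition is jointly convex in $(\alpha,\m Q)$.

Necessity is clear. Sufficiency is a form of Westwick's theorem \cite{West}, and we follow Poon's argument \cite{Poon}. A majorized vector is reached by at most $n-1$ computable transfers, each moving two entries toward their mean \cite{MO}. Undo these transfers one at a time.

On the span of the two eigenvectors involved, the traceless Hermitian matrices form a real space of dimension three. Some nonzero $\m E$ in it has $\Tr(\m E\m M_1)=\Tr(\m E\m M_2)=0$. Adding $t\m E$ to $\m Q$ preserves \eqref{two}, the other eigenvalues, and the sum of these two. Their gap is continuous and unbounded in $t$, so a quadratic equation gives a $t$ that restores the larger gap. The final $\m Q$ has the required spectrum, and factoring it gives $\m Z$.

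\emph{Step 3: at most four weak streams.} Call stream $i$ weak if $0<\alpha_i\beta_i<1/4$. At a nominal optimum, fix the eigenvectors of $\m Q$ on both hops. The SNRs are then subject only to nonnegativity and four linear inequalities, and re-sorting them cannot lower $f$.

By \eqref{hess}, each weak stream has a direction of positive curvature. With five weak streams, a nonzero combination of these directions would preserve all four linear forms. It would have positive curvature, contradicting optimality.

Since $\alpha_i\beta_i$ is nonincreasing, there is an $m\ge0$ such that $\alpha_i\beta_i\ge1/4$ exactly for $i\le m$, and $\alpha_i\beta_i=0$ for $i>m+4$.

\emph{Step 4: concave minorants.} Enumerate $m$, and numbers $r_i\in\eps\mathbb Z\cap[0,1]$ for $m<i\le\min\{m+4,N\}$. Replace the $i$th term of $f$ by
\[
\begin{cases}
\phi(\alpha_i')\phi(\beta_i')-|\alpha_i-\alpha_i'|-|\beta_i-\beta_i'|,&i\le m,\\
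2r_i\sqrt{\phi(\alpha_i)\phi(\beta_i)}-r_i^2,&m<i\le m+4,\\
0,&i>m+4.
\end{cases}
\]
The new variables satisfy $\alpha_i'\beta_i'\ge1/4$ and $0\le\alpha_i',\beta_i'\le R$, where $R\ge1$ is a moderate bound on all nominal SNRs.

The first expression is concave by \eqref{hess}. The second is concave because a geometric mean of two nonnegative concave functions is concave. Each expression is at most $\phi(\alpha_i)\phi(\beta_i)$; for the first, this holds because the product is $1$-Lipschitz in each argument.

For the right guess, at the optimum only weak streams lose anything, and each loses at most $\eps^2$. Each of them contributes at least $2/3$ to $N-f$, so the relative loss is $O(\eps^2)$.

Every guess gives a concave maximization over a convex set. Relative to the hyperplanes $\Tr\m Q=\sum\alpha_i$, this set has moderate inner and outer radii. For an inner center, take $\alpha$ a small multiple of $(N,\dots,1)$ and $\m Q\propto\m I$ on each hop, and $\alpha_i'=\beta_i'=3/4$. The objective is H\"older continuous with a moderate constant. The ellipsoid method \cite[Ch.~4]{GLS} therefore solves each problem to $\ell$ bits in time polynomial in $L$, $\log(1/\eps)$ and $\ell$.

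Recover the matrices by Step 2 and keep the design of least true MSE. There are polynomially many guesses, and the total loss is a factor $1+O(\eps)$.

\section{Proof of Theorem \ref{t3}}\label{aF}

All noise variances equal $1$. Parts (i) and (ii) reduce from the NP-complete problem \textsc{Subset Sum} \cite{GJ}: given positive integers $w_1,\dots,w_K$ and $W\le\Lambda:=\sum w_k$, decide whether some subset sums to $W$. Encoding binary choices in a separable nonconcave objective is a familiar device \cite{UB}; the task here is to realize it with relay channels.

\emph{Part (i).} Let $\m e_1,\m e_2$ be orthonormal eigenvectors of $\bP$ with eigenvalues $\psi_1>\psi_2$. Take $\Hh_{sr,k}=\m P_k=1$, and let $\Hh_{rd,k}$ have rows $h_1\m e_1^H$ and $h_2\m e_2^H$. By Properties~\ref{p1} and \ref{p2}, relay power $q$ gives MSE $1-\frac12G(q)$, where
\[
G(q)=\max_{j=1,2}\frac{h_j^2q}{1+(\psi_j+h_j^2)q}.
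\]
For $0<\omega\le1/4$, choose
\[
r_j=\sqrt\omega\;\frac{\sqrt{1+\psi_j(1-\omega)}-\sqrt\omega}{1+\psi_j},\qquad h_j=1+\frac{\omega}{r_j}.
\]
Here $r_j$ is the positive root of $(r+\omega)^2+\psi_jr^2=\omega$. Thus $r_1<r_2$, $r_j^2\le\omega$ and $\psi_j+h_j^2=\omega/r_j^2$. Direct expansion gives
\begin{equation}\label{gadget}
G(q)=\omega+q-\min_{j=1,2}\frac{\omega(q-r_j)^2}{r_j^2+\omega q}.
\end{equation}

The functions $r_j$ and $h_j$ are Lipschitz in $\sqrt\omega\in[0,1/2]$, and $r_2-r_1\to0$ as $\omega\to0$. Let $\delta$ be the value of $r_2-r_1$ at $\omega=1/4$, divided by $\Lambda$. On subcarrier $k$, choose $\omega_k$ so that $r_{k,2}-r_{k,1}=\delta w_k$. Set $P_r=\sum_kr_{k,1}+\delta W$.

Each $G_k$ is increasing, so we may assume $\sum q_k=P_r$. Then $\sum G_k(q_k)$ equals $\sum\omega_k+P_r$ minus a deficit, the sum of the last terms in \eqref{gadget}.

If some subset sums to $W$, take $q_k=r_{k,2}$ on it and $q_k=r_{k,1}$ elsewhere. The deficit is then zero. Otherwise $\sum_k|q_k-r_{k,j_k}|\ge\delta$ for every choice of indices $j_k$. Each fraction in \eqref{gadget} is at least $(q-r_j)^2/(1+P_r)$, so the deficit is at least $\delta^2/(K(1+P_r))$.

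This gap is $2^{-\mathrm{poly}}$ in the length of the instance. Finding the $\omega_k$ by bisection and rounding all data to $\ell$ bits changes both bounds by at most $2^{\mathrm{poly}-\ell}$. An $\eps$-solution with $\log(1/\eps)$ polynomial therefore decides the instance.

\emph{Part (ii).} For $\nu\in[1/3,2/3]$ and $\bar\nu=1-\nu$, consider a subcarrier with power gains $\bar\nu^{-3}$ and $\nu^{-3}$. For powers $\m z=(p,q)$, put $\alpha=p/\bar\nu^3$, $\beta=q/\nu^3$ and
\[
d_\nu(\m z)=p+q-\phi(\alpha)\phi(\beta).
\]
For $p,q>0$, H\"older's inequality gives
\[
\frac{p+q}{\phi(\alpha)\phi(\beta)}=\Big(\frac{\nu^3}\alpha+\frac{\bar\nu^3}\beta\Big)(\alpha+1)(1+\beta)\ge(\nu+\bar\nu)^3=1,
\]
with equality only for $\alpha=1/\beta=\nu/\bar\nu$. So $d_\nu\ge0$, and its only zeros are $\m 0$ and $\m z_\nu=\nu\bar\nu(\bar\nu,\nu)$.

The Hessian of $d_\nu$ is bounded, and it is positive definite at $\m z_\nu$ by \eqref{hess}. Also $d_\nu\ge(p+q)/2$ near $\m 0$, and $d_\nu\ge p+q-1$ everywhere. By compactness, there are absolute constants $c,C>0$ with
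\[
c\min\{1,\|\m z\|^2,\|\m z-\m z_\nu\|^2\}\le d_\nu(\m z)\le C\|\m z-\m z_\nu\|^2 .
\]

Fix a rational $c_0>0$ with $c_0\le1/8$ and $c_0^2\le c/(128C)$. Let $\delta=c_0/(K\Lambda^2)$ and $\nu_k=1/2+\delta w_k$. Then $\m z_{\nu_k}$ is within $\delta^2w_k^2$ of $\frac18(1,1)+\frac14\delta w_k(-1,1)$. For each $r=1,\dots,K$, take the budgets
\[
(P_s,P_r)=\tfrac r8(1,1)+\tfrac14\delta W(-1,1).
\]
The minimum MSE is $K-P_s-P_r+\min\sum_kd_{\nu_k}(\m z_k)$, where the minimum is over $\sum\m z_k=(P_s,P_r)$.

Suppose a subset of size $r$ sums to $W$. Use $\m z_{\nu_k}$ on it and $\m 0$ elsewhere, and correct one active subcarrier by a vector of norm at most $\delta^2\Lambda^2$. The sum of the $d_{\nu_k}$ is then at most $C\delta^4\Lambda^4\le c\delta^2/(128K^2)$.

Otherwise, every subset sum of the $\m z_{\nu_k}$ misses $(P_s,P_r)$ by at least $\delta/4-\delta^2\Lambda^2\ge\delta/8$. Some $\m z_k$ is then at distance at least $\delta/(8K)$ from both zeros of $d_{\nu_k}$. The sum is then at least $c\delta^2/(64K^2)$. As in part (i), this gap survives rounding the channel amplitudes.

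\emph{Part (iii).} Take a graph on $n$ vertices with adjacency matrix $\m A$ and independence number $\iota$. The Motzkin--Straus theorem \cite{MS} states that $\m x^T(\m I+\m A)\m x\ge(\sum x_i)^2/\iota$ for $\m x\ge0$. Its use for biquadratic problems follows \cite{Ling}.

Let the first hop be scalar, error-free and of unit gain. Let $P_s=P_r=n$ and $\Hh_{rd}=\m I$, and give entry $(i,j)$ of $\Delta\m H_{rd}$ the variance $V_{ij}=(\m I+\m A)_{ij}$. The second-hop SNR of a vector $\m z$ is
\[
\beta=\max_{\m g\ne\m 0}\frac{|\m g^H\m z|^2}{\|\m g\|^2+\sum_{i,j}V_{ij}|g_i|^2|z_j|^2}.
\]
With $x_i=|g_iz_i|$, the numerator is at most $(\sum x_i)^2$. By symmetry of $V_{ij}$ and the arithmetic--geometric mean inequality, the denominator is at least $\sum V_{ij}x_ix_j$. Hence $\beta\le\iota$.

Spreading the power equally over a maximum independent set gives $\beta=n\iota/(n+\iota)\ge\iota/2$. By Property~\ref{p1}, the minimum MSE lies in $[1/(2\iota),3/\iota]$. Approximating it within $n^{1-\eta}$ would therefore approximate $\iota$ within $6n^{1-\eta}$. This is NP-hard, since Zuckerman \cite{Zuck} proved that approximating $\iota$ within $n^{1-\eta'}$ is NP-hard for every $\eta'>0$.

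\end{document}
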